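\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\Map}{\operatorname{Map}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\head}[1]{\vskip 12pt\noindent{\bf #1}\ }
\newcommand{\sect}[1]{\vskip 24pt\noindent{\bf #1}\par\nobreak\vskip 12pt}
\newcommand{\cqfd}{\hfill$\square$}
\begin{document}

\centerline{\bf Finite localization of spaces and the plus construction.}
\vskip 36pt
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\noindent{\bf Abstract.} Vogel localized the spaces over a base $B$ at the homology equivalences
between finite complexes, and recognized the local spaces by their homotopy groups. We give short
proofs of both theorems. The main step is a plus construction over $B$, which raises by one the
connectivity of a finite acyclic pair. It rests on a single system of equations, used once for the
uniqueness and once for the existence of solutions.

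\head{Keywords:} Localization of spaces, plus construction, equations over groups.

\head{Mathematics Subject Classification (2020):} 55P60, 18E35

\sect{Introduction.}

A concordance between two codimension $2$ embeddings in a closed manifold $M$ gives maps from the
two complements to the complement of the concordance. Up to homotopy these are maps of finite
complexes over $M$. They preserve homology with coefficients in $\Z[\pi_1(M)]$, but they may change
the fundamental group. The complement becomes a concordance invariant once all such maps are
inverted. Vogel constructs this localization in [V] and describes its local objects (see [LD] for an
earlier form of his construction). We give a simpler proof of these two results.

Fix a pointed path-connected space $B$, its fundamental group $\pi$, and a ring homomorphism
$\Z[\pi]\to R$. A {\sl $B$-space} is a space of the homotopy type of a CW complex, equipped with a
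map to $B$. Maps over $B$ are called $B$-maps, and $\Map(Y,X)$ is the space of $B$-maps $Y\to X$
with the compact-open topology. Every $B$-space has homology with local coefficients in $R$. Let
$W=W(B,R)$ be the class of inclusions $K\subset L$ of finite CW complexes over $B$ such that
$\pi_0(K)\to\pi_0(L)$ is bijective and $H_*(L,K;R)=0$.

A {\sl trivial fibration} is a Serre fibration whose fibers are weakly contractible. A $B$-space $X$
is {\sl $W$-local} if $\Map(L,X)\to\Map(K,X)$ is a trivial fibration for each $K\subset L$ in $W$. A
cofibration $X\to Y$ of $B$-spaces is a {\sl $W$-equivalence} if $\Map(Y,Z)\to\Map(X,Z)$ is a
trivial fibration for each $W$-local $Z$. It lies in the class $\overline W$ if each $B$-map of pairs
$(L,K)\to(Y,X)$, where $(L,K)$ is a finite CW pair over $B$, factors through a pair in $W$.

\head{Theorem 1} ([V], Theorem 1){\bf:} {\sl There are a functor $L^B_R$ from $B$-spaces to $W$-local
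$B$-spaces and a natural $W$-equivalence $\eta:X\to L^B_R(X)$. For every $X$, the map $\eta$ lies in
$\overline W$.}
\vskip 12pt

Now let $G$ be a group with a homomorphism to $\pi$. A {\sl $G$-group} is a group on which $G$ acts
on the right by automorphisms. Let $W(G,R)$ be the class of morphisms $F\to F'$ of finitely generated
free $G$-groups that become isomorphisms after abelianizing and tensoring with $R$ over $\Z[G]$. A
$G$-group $\Gamma$ is {\sl $W(G,R)$-local} if each of them induces a bijection
$\Hom_G(F',\Gamma)\to\Hom_G(F,\Gamma)$. Using free modules instead, one defines
{\sl $W(\Z[G],R)$-local} modules.

\head{Theorem 2} ([V], Theorem 2){\bf:} {\sl Assume that $\Z[\pi]\to R$ is onto. Let $f:X\to B$ be a
connected pointed $B$-space such that $G=\pi_1(X)$ maps onto $\pi$. Then $X$ is $W$-local exactly
when these three conditions are satisfied:

$\bullet$ $f$ is a Serre fibration;

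$\bullet$ the $G$-group $\pi_2(f)$ is $W(G,R)$-local;

$\bullet$ the modules $\pi_k(f)$, $k>2$, are $W(\Z[G],R)$-local.}
\vskip 12pt

Theorem 2 is the counterpart, for finite complexes, of Bousfield's description of homology-local
spaces [B]. Its difficult half is sufficiency, where a $B$-map $K\to X$ has to be extended over $L$.
In [V, 2.2--2.5] this takes three stages. The cells of $L$ are traded, through a sequence of mapping
cylinders, for acyclic layers concentrated in two adjacent dimensions. The first layer is treated by
transversality. The remaining ones are treated by obstruction theory.

We replace all three stages by one lemma (2.5). We glue $L$ to $X$ and attach cells until the
resulting pair $(Y,X)$ is so highly connected that $L$ can be pushed into $X$. By acyclicity, the
generators of the first nontrivial $\pi_n(Y,X)$ satisfy a nonsingular system of equations.
{\sl Uniqueness} of its solutions in $\pi_n(f)$ lets us kill these generators by cells over $B$.
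{\sl Existence} of solutions in $\pi_{n+1}(f)$ lets us choose the cells so that a second family of
cells restores acyclicity.

Attaching cells in this way is the plus construction of Kervaire [K] and Quillen; versions adapted to
homology localization appear in [B], [RS] and [Y]. The description of local groups by equations comes
from [L] and [FOS] (see also [C]). Our use of uniqueness is Levine's argument on invisible subgroups,
and is also found in [V, 3.10]. Lemma 1.1, the functor $L^B_R$ and the test complex of Lemma 2.3 are
Vogel's, up to small changes. Lemma 1.2 condenses [V, 1.4--1.7] into one step. No result of [V] is
assumed. Theorems 3 and 4 of that paper, which involve the localization functor on $G$-groups, are
not needed and are not discussed.

\sect{1 The localization functor.}

Recall that a map is a trivial fibration if and only if it has the right lifting property for the
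inclusions $S^{k-1}\subset D^k$, $k\geq0$. We also use the usual point-set properties of cell
attachments: a compact set meets only finitely many open cells, and $\Map(-,Z)$ turns attachments
into pullbacks and their increasing union into a limit.

\head{1.1 Lemma:} {\sl A $B$-space $X$ is $W$-local if and only if, for each $K\subset L$ in $W$, all
$B$-maps $K\to X$ extend to $B$-maps $L\to X$. In that case $X\to B$ is a Serre fibration.}

\head{Proof:} The lifting property of $\Map(L,X)\to\Map(K,X)$ for $S^{k-1}\subset D^k$ says that
$B$-maps to $X$ extend along
$$K\times D^k\cup L\times S^{k-1}\subset L\times D^k.$$
This inclusion is again in $W$, and for $k=0$ it is $K\subset L$. This proves the equivalence. The
last assertion holds because $D^k\times0\subset D^k\times[0,1]$ is in $W$, whatever its map to $B$.
\cqfd

\head{1.2 Lemma:} {\sl Let $X\subset Y$ be $B$-spaces, with $Y$ obtained from $X$ by attaching
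finitely many cells in succession. If $\pi_0(X)\to\pi_0(Y)$ is bijective and $H_*(Y,X;R)=0$, then
$X\subset Y$ lies in $\overline W$.}

\head{Proof:} Replace $X$ by a CW complex and make the attaching maps cellular one at a time. This
gives a homotopy equivalence of pairs $h:(Y',X')\to(Y,X)$, where $(Y',X')$ is a CW pair with
finitely many cells outside $X'$. Given a $B$-map $\varphi:(L,K)\to(Y,X)$ from a finite pair, choose
a cellular map $\psi:(L,K)\to(Y',X')$ and a homotopy of pairs from $\varphi$ to $h\psi$.

Take a finite subcomplex $L'\subset Y'$ containing $\psi(L)$ and all cells outside $X'$, and put
$K'=L'\cap X'$. After adding finitely many edge paths of $X'$ to both, we may assume that
$\pi_0(K')\to\pi_0(X')=\pi_0(Y')$ is injective. Then $\pi_0(K')\to\pi_0(L')$ is injective. It is
also onto, since a path in $Y'$ from a point of $L'$ to $X'$ stays in $L'$ until it first meets $X'$.
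By excision $H_*(L',K';R)=0$.

The mapping cylinders of $\psi:(L,K)\to(L',K')$ form a finite CW pair. The chosen homotopy and $h$
map this pair to $(Y,X)$, and so make it a pair over $B$. It is in $W$ because it deformation
retracts to $(L',K')$, and $\varphi$ factors through it by the inclusion of the free end. \cqfd

\head{1.3 Proof of theorem 1:} We run the small object argument on a set of representatives for the
isomorphism classes in $W$. Put $X_0=X$. To obtain $X_{r+1}$, glue to $X_r$ one copy of $L$ for each
representative $K\subset L$ and each $B$-map $K\to X_r$. Let $L^B_R(X)$ be the union of the $X_r$.
This construction is functorial. It only attaches cells, so $L^B_R(X)$ is a $B$-space and the
inclusion $\eta$ is a cofibration.

A map from a finite complex to $L^B_R(X)$ lands in some $X_r$, so $L^B_R(X)$ is $W$-local by 1.1. If
$Z$ is $W$-local, each map $\Map(X_{r+1},Z)\to\Map(X_r,Z)$ is a pullback of a product of trivial
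fibrations, and $\Map(L^B_R(X),Z)$ is the limit of this tower. Right lifting properties pass to
products, pullbacks and limits of towers. Hence $\eta$ is a $W$-equivalence.

Finally, by compactness and descending induction on $r$, the image of a finite complex in $L^B_R(X)$
lies in a subspace $Y$ obtained from $X$ by finitely many of the gluings. Each gluing preserves
$\pi_0$ and $H_*(-;R)$. So $X\subset Y$ lies in $\overline W$ by 1.2, and therefore so does $\eta$.
\cqfd

\sect{2 Local spaces and systems of equations.}

In this section $f:X\to B$ and $G$ are as in theorem 2. In particular $\Z[G]\to R$ is onto. All
groups, commutative or not, are written multiplicatively.

\head{2.1 Words.} Let $F_m$ be the free $G$-group on letters $t_1,\dots,t_m$. Its elements, called
{\sl words}, are products of factors $(t_i^g)^{\pm1}$. Adding up the corresponding terms $\pm t_ig$
gives the image $\overline r$ of a word $r$ in $F_m^{\rm ab}\otimes_{\Z[G]}R=R^m$. A system of words
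$w=(w_1,\dots,w_p)$ is {\sl nonsingular} if $\overline w_1,\dots,\overline w_p$ form a basis of $R^m$.

Nonsingular systems are the same as morphisms $F_p\to F_m$ in $W(G,R)$. So a $G$-group $\Gamma$ is
$W(G,R)$-local if and only if the evaluation map
$$w:\Gamma^m\longrightarrow\Gamma^p$$
is bijective for every nonsingular $w$. For a module, the same criterion expresses
$W(\Z[G],R)$-locality, since every matrix over $\Z[G]$ comes from a system of words. In both cases we
simply call $\Gamma$ {\sl local}.

\head{2.2 Relative homotopy groups.} For a pointed $B$-space $Y$ and $k\geq2$, write
$\Gamma_k(Y)=\pi_k(Y\to B)$. Thus $\Gamma_k(X)=\pi_k(f)$. We need the following classical facts
(see [W1], [W2]).

\vskip 6pt
(a) $\Gamma_k(Y)$ is a $\pi_1(Y)$-group, commutative for $k>2$. The boundary homomorphism
$d:\Gamma_2(Y)\to\pi_1(Y)$ is equivariant, its image is the kernel of $\pi_1(Y)\to\pi$, and
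$\xi^{-1}z\xi=z^{d\xi}$ for all $z,\xi\in\Gamma_2(Y)$.

\vskip 6pt
(b) An inclusion $A\subset Y$ of pointed $B$-spaces gives, for $k\geq2$, a $\pi_1(A)$-equivariant
exact sequence
$$\Gamma_{k+1}(A)\xrightarrow{\ \iota\ }\Gamma_{k+1}(Y)\xrightarrow{\ \partial\ }\pi_k(Y,A)
\xrightarrow{\ c\ }\Gamma_k(A).$$
For $k=1$ the first three terms are exact. Then $\pi_1(Y,A)$ is a pointed set, and $\partial$ is $d$
followed by the natural map $\pi_1(Y)\to\pi_1(Y,A)$.

\vskip 6pt
(c) An element $z\in\Gamma_k(Y)$ is represented by a map $S^{k-1}\to Y$ together with a
null-homotopy $D^k\to B$. These data define a $B$-space $Y\cup_ze^k$ in which $z$ becomes trivial,
and the new cell has a class $e\in\pi_k(Y\cup_ze^k,Y)$ with $c(e)=z$. We always take the attaching
map cellular. If $f$ is a Serre fibration, a pointed $B$-map $t:Y\to X$ extends to a $B$-map on
$Y\cup_ze^k$ if and only if $t_*z=1$.

\vskip 6pt
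(d) Let $(Y,X)$ be a relative CW complex with $Y$ connected, and let $n\geq2$. Write $Y^j$ for its
skeleta, which all contain $X$. The $n$-cells generate $\pi_n(Y,Y^{n-1})$ as a
$\pi_1(Y^{n-1})$-group. If $(Y,X)$ is $(n-1)$-connected, the relative Hurewicz theorem in the
universal cover of $Y$ gives
$$H_n(Y,X;R)\cong\pi_n(Y,X)^{\rm ab}\otimes_{\Z[G]}R.$$

\head{2.3 Lemma:} {\sl If $X$ is $W$-local, then $\Gamma_k(X)$ is local for all $k\geq2$.}

\head{Proof:} By 1.1, $f$ is a Serre fibration, so $\Gamma=\Gamma_k(X)$ is $\pi_{k-1}$ of its fiber.
Let $w$ be a nonsingular system of $p$ words in $m$ letters. Choose a finite wedge of circles $C$ and
a pointed map $s:C\to X$ such that each exponent occurring in $w$ is represented by one of the
circles. This makes $C$ a $B$-space, and $w$ can be evaluated in $\Gamma_k$ of any $B$-space
containing $C$.

Form $K$ by wedging $p$ spheres $S^{k-1}$ to $C$, and $K'$ by wedging $m$ more to $K$. Send all these
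spheres to the base point of $B$. With the constant null-homotopies they define elements
$u_1,\dots,u_p$ and $v_1,\dots,v_m$ of $\Gamma_k(K')$. Let $L$ be obtained from $K'$ by attaching
$k$-cells along the elements $u_j^{-1}w_j(v)$. The cellular complex of $(L,K)$ over $R$ is the
isomorphism $R^p\to R^m$ given by the $\overline w_j$. So $K\subset L$ is in $W$.

Let $S(K)$ and $S(L)$ be the spaces of $B$-maps from $K$ and $L$ to $X$ that equal $s$ on $C$. The
restriction $S(L)\to S(K)$ is a pullback of $\Map(L,X)\to\Map(K,X)$, so it is bijective on $\pi_0$.
The assignment $t\mapsto t_*u$ identifies $\pi_0S(K)$ with $\Gamma^p$. Since $u=w(v)$ in
$\Gamma_k(L)$, our bijection is the composite
$$\pi_0S(L)\xrightarrow{\ t\,\mapsto\,t_*v\ }\Gamma^m\xrightarrow{\ w\ }\Gamma^p.$$
The first arrow is onto: given $x\in\Gamma^m$, a $B$-map $t$ on $K'$ with $t|C=s$, $t_*v=x$ and
$t_*u=w(x)$ extends to $L$ by (c). Hence $w$ is bijective. \cqfd

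\vskip 12pt
For the converse, define an {\sl acyclic extension} of $X$ to be a connected $B$-space $Y\supset X$
such that $(Y,X)$ is a relative CW complex with finitely many cells and $H_*(Y,X;R)=0$. The group $G$
acts on $\pi_1(Y)$ by conjugation.

\head{2.4 Lemma:} {\sl Let $Y$ be an acyclic extension such that $(Y,X)$ is $(n-1)$-connected,
$n\geq1$. There are a finite family $a=(a_1,\dots,a_m)$ and a nonsingular system $w$ in $m$ letters
such that:

$\bullet$ if $n\geq2$, the $a_i$ generate the $G$-group $\pi_n(Y,X)$, and $w_j(a)=1$ for all $j$;

$\bullet$ if $n=1$, the $a_i$ lie in the kernel of $\pi_1(Y)\to\pi$, they generate $\pi_1(Y)$
together with the image of $G$, and all $w_j(a)$ lie in that image.}

\head{Proof:} Let $n\geq2$. The identity of $Y$ is homotopic rel $X$ to a map sending $Y^{n-1}$ into
$X$. So the identity of $\pi_n(Y,X)$ factors through $\pi_n(Y,Y^{n-1})$, and by (d) the $n$-cells
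provide generators $a_1,\dots,a_m$. Let $N\subset F_m$ be the $G$-subgroup of words $r$ with
$r(a)=1$. The quotient of $R^m$ by the $R$-span of the $\overline r$, $r\in N$, is
$\pi_n(Y,X)^{\rm ab}\otimes_{\Z[G]}R=H_n(Y,X;R)=0$.

Let $n=1$. The group $\pi_1(Y^1)$ is the free product of $G$ and a free group on generators
$a_1,\dots,a_m$. Multiplying these by elements of $G$, we make them trivial in $\pi$. Their normal
closure is $F_m$, so $\pi_1(Y^1)=G\ltimes F_m$, and they form a basis of $H_1(Y^1,X;R)=R^m$. Let
$N\subset F_m$ be the $G$-subgroup of words whose value in $\pi_1(Y)$ lies in the image of $G$. The
attaching loop of a $2$-cell has the form $gr$, with $r\in N$ and with $g\in G$ trivial in $\pi$. Its
class in $H_1(Y^1,X;R)$ is $\overline r$. These classes span $R^m$ because $H_1(Y,X;R)=0$.

In both cases the image of $N$ in $R^m$ is a $\Z[G]$-submodule that spans $R^m$ over $R$. As
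$\Z[G]\to R$ is onto, this image is all of $R^m$, and we choose $w_j\in N$ mapping to a basis. \cqfd

\head{2.5 Lemma:} {\sl Suppose that $\Gamma_k(X)$ is local for all $k\geq2$. Let $Y$ be an acyclic
extension such that $(Y,X)$ is $(n-1)$-connected, $n\geq1$. Then $Y$ is contained in an acyclic
extension $Y^+$ such that $(Y^+,X)$ is $n$-connected.}

\head{Proof:} Take $a$ and $w$ from 2.4, and consider the sequence (b) for $X\subset Y$.

\vskip 6pt
{\sl Lifting the generators.} If $n\geq2$, the family $c(a)$ solves the system $w=1$ in
$\Gamma_n(X)$. So does the trivial family, and by uniqueness $c(a_i)=1$. Hence $a_i=\partial y_i$ for
some $y_i\in\Gamma_{n+1}(Y)$. If $n=1$, (a) gives $y_i\in\Gamma_2(Y)$ with $a_i=dy_i$. In either case
$\partial w_j(y)$ is trivial, so
$$w_j(y)=\iota(\gamma_j)\qquad\hbox{for some }\gamma_j\in\Gamma_{n+1}(X).$$

{\sl Correcting the lifts.} Since $\Gamma_{n+1}(X)$ is local, it contains a solution $x$ of
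$w(x)=\gamma$. Define $z_i\in\Gamma_{n+1}(Y)$ by $y_i=\iota(x_i)z_i$. We claim that
$$w'_j(z)=1\qquad\hbox{for some words $w'_j$ with }\overline{w'_j}=\overline w_j.\eqno(*)$$
For $n\geq2$ the group is commutative and $w'=w$ will do. For $n=1$, substitute $\iota(x_i)z_i$ for
$y_i$ in $w_j(y)$. Move all factors coming from $\Gamma_2(X)$ to the left by the rule
$\zeta\,\iota(\xi)=\iota(\xi)\,\zeta^{d\xi}$ of (a). The result is
$w_j(y)=\iota(w_j(x))\,w'_j(z)$, where $w'_j$ differs from $w_j$ only in that its exponents are
multiplied by elements $d\xi\in G$. These are trivial in $\pi$, and $(*)$ follows.

\vskip 6pt
{\sl Attaching the cells.} Let $Y'$ be obtained from $Y$ by attaching $(n+1)$-cells along the $z_i$,
with classes $e_i\in\pi_{n+1}(Y',Y)$. By (c) and $(*)$ we have $c(w'_j(e))=w'_j(z)=1$. The sequence
(b) for $Y\subset Y'$ then gives $b_j\in\Gamma_{n+2}(Y')$ with $\partial b_j=w'_j(e)$. Let $Y^+$ be
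obtained from $Y'$ by attaching $(n+2)$-cells along the $b_j$.

The cellular complex of $(Y^+,Y)$ over $R$ has a single differential. It sends the $j$-th
$(n+2)$-cell to $\overline{w'_j}=\overline w_j$, so it is an isomorphism. Thus $Y^+$ is an acyclic
extension of $X$.

The new cells have dimension greater than $n$, so $\pi_k(Y,X)\to\pi_k(Y^+,X)$ is onto for $k\leq n$.
It remains to consider $k=n$. The $z_i$ are trivial in $\Gamma_{n+1}(Y^+)$. For $n\geq2$ this kills
the generators $a_i=\partial z_i$. For $n=1$ it makes $a_i$ equal to the image of $dx_i\in G$, so
that $G$ maps onto $\pi_1(Y^+)$. In both cases $\pi_n(Y^+,X)$ is trivial. \cqfd

\head{2.6 Proof of theorem 2:} The conditions are necessary by 1.1 and 2.3. Suppose that they hold.
Let $K\subset L$ be in $W$, let $q=\dim L$, and let $s:K\to X$ be a $B$-map. The pushout $X\cup_sL$
is connected, because every component of $L$ meets $K$. By excision it is an acyclic extension.
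Applying 2.5 for $n=1,\dots,q$, we embed it in a $B$-space $Y$ such that $(Y,X)$ is $q$-connected.

The canonical $B$-map $L\to Y$ is therefore homotopic rel $K$ to a map $t:L\to X$. Projecting to $B$
gives a homotopy rel $K$ from $ft$ to the structure map of $L$. As $f$ is a Serre fibration, this
homotopy lifts to a homotopy rel $K$ starting at $t$. Its end is a $B$-map $L\to X$ extending $s$. By
1.1, $X$ is $W$-local. \cqfd

\head{2.7 Remark:} Surjectivity of $\Z[\pi]\to R$ was used only in the last sentence of the proof of
2.4. It is enough that every $\Z[\pi]$-submodule spanning $R^m$ over $R$ contain a basis. So theorem 2
also holds for the $\pi$-dense rings of [Y], for example for $R=\mathbf{Q}[\pi]$.

\sect{References:}

\begin{list}{}{\leftmargin 55pt \labelsep 10pt \labelwidth 40pt \itemsep 0pt}
\item[{[B]}] A. K. Bousfield -- {\sl The localization of spaces with respect to homology},
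Topology {\bf 14} (1975), 133--150.
\item[{[C]}] J. C. Cha -- {\sl Injectivity theorems and algebraic closures of groups with
coefficients}, arXiv:math/0609409.
\item[{[FOS]}] E. Dror Farjoun, K. Orr and S. Shelah -- {\sl Bousfield localization as an algebraic
closure of groups}, Israel J. Math. {\bf 66} (1989), 143--153.
\item[{[K]}] M. Kervaire -- {\sl Smooth homology spheres and their fundamental groups},
Trans. Amer. Math. Soc. {\bf 144} (1969), 67--72.
\item[{[L]}] J. P. Levine -- {\sl Link concordance and algebraic closure, II},
Invent. Math. {\bf 96} (1989), 571--592.
\item[{[LD]}] J.-Y. Le Dimet -- {\sl Cobordisme d'enlacements de disques},
M\'em. Soc. Math. France {\bf 32} (1988).
\item[{[RS]}] J. L. Rodr\'{\i}guez and D. Scevenels -- {\sl Homology equivalences inducing an
epimorphism on the fundamental group and Quillen's plus construction},
Proc. Amer. Math. Soc. {\bf 132} (2004), 891--898.
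\item[{[V]}] P. Vogel -- {\sl Codimension 2 embeddings and finite localization of spaces},
arXiv:2110.14261 (2021).
\item[{[W1]}] G. W. Whitehead -- {\sl Elements of homotopy theory},
Graduate Texts in Mathematics {\bf 61}, Springer (1978).
\item[{[W2]}] J. H. C. Whitehead -- {\sl Combinatorial homotopy II},
Bull. Amer. Math. Soc. {\bf 55} (1949), 453--496.
\item[{[Y]}] S. Ye -- {\sl A unified approach to the plus-construction, Bousfield localization, Moore
spaces and zero-in-the-spectrum examples}, arXiv:1107.3392 (2011).
\end{list}
\end{document}
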